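\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hv}{h^\vee}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\DD}{\mathbb D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
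\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}

\title{Deformed Double Current Algebras of All Types\\ via Deligne Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalinov identified Guay's Deformed Double Current Algebra of $\sll_r$ with an algebra built in the Deligne category, for $r\ge4$ and away from one line of parameters. We prove such an identification for every simple Lie algebra and every nonzero value of the parameters. The spherical Cherednik algebra is replaced by the algebra of operators on which a spin Calogero--Moser Hamiltonian acts nilpotently. Outside type $A$ the spins lie in the quotient of $U(\g)$ by the Joseph ideal. As a consequence we obtain the PBW theorem in all types and determine the center. We also describe what happens to Kalinov's map on the excluded line.
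\end{abstract}

\tableofcontents

\section{Introduction}

The Deformed Double Current Algebra (DDCA) of a simple Lie algebra $\g$ is due to Nicolas Guay. It is given by generators and relations, and is meant to deform $U(\hg)$, where $\hg$ is the universal central extension of $\g[u,v]$. The presentation we use appears in \cite{Gu} for $\sll_r$ with $r\ge4$, and in the paper \cite{GY} of Guay and Yang for $\g$ of rank at least $3$. In type $A$ Guay proved a PBW theorem using Cherednik algebras. In the other types even the injectivity of the defining map from $U(\g[u])$ is left as a conjecture in \cite{GY}. (For simply laced affine Yangians, which degenerate to DDCA, a PBW theorem is proved in \cite{GRW}.) The papers \cite{GY,TLY} also leave open how to define the DDCA in types $B_2$ and $G_2$, and defer $\sll_2$ and $\sll_3$ to later work.

Building on \cite{EKR}, Kalinov \cite{Kal} interpolated the spherical subalgebras of extended Cherednik algebras to the Deligne category $\Rep(S_\nu)$ and obtained an algebra $\cD_{t,k}(r)$. His main theorem says that a natural map $\psi$ from the DDCA of $\sll_r$ to $\cD_{t,k}(r)$ is an isomorphism if $r\ge4$ and $t+rk\neq0$. Gaiotto, Rap\v c\'ak and Zhou \cite{GRZ} later presented a DDCA of $\mathfrak{gl}_r$, for all $r$, by infinitely many generators and relations. They proved a PBW theorem for it and compared it with the algebras of Guay, Kalinov and Costello \cite{Cos}. These comparisons all concern type $A$.

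In this paper we remove the restrictions on the type, the rank and the parameters. For every simple $\g$ we construct algebras $\cD(\cA)$ in complex rank, with no reference to generators. They include the algebras $\cD_{t,k}(r)$. We prove the following.
\begin{itemize}
\item For every simple $\g$ and all nonzero values of the parameters, the DDCA of $\g$ is isomorphic to one of the algebras $\cD(\cA)$ (Theorem \ref{main}).
\item The PBW theorem holds for every $\g$ and all parameters (Theorem \ref{pbw}). In types $A_2$, $B_2$ and $G_2$ the relations of \cite{Gu,GY} work unchanged, although extra relations were expected there \cite{GY,TLY}. For $\sll_2$ we add three explicit relations.
\item For every $r\ge2$, Kalinov's map is an isomorphism if and only if $t+rk\ne0$. When $t+rk=0$ we find its kernel and image, and show that its source and target are not isomorphic (Theorem \ref{typeA}).
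\item For nonzero parameters we compute the center of the DDCA (Corollary \ref{centerG}).
\end{itemize}
For $\sll_r$ with $r\ge4$ these statements overlap with \cite{Gu,GY,Kal,GRZ}. To our knowledge the isomorphism theorem is new for all other $\g$.

Several ingredients come from earlier work. The two current algebras of the $\sll_r$ spin Calogero model were studied by Bernard, Hikami and Wadati \cite{BHW}. Cramp\'e \cite{Cr} found that the current symmetry persists for the vector representations of $\mathfrak{so}_N$ and $\mathfrak{sp}_N$ at one special value of the coupling. Our use of the Joseph ideal is suggested by the localized quantized Gieseker varieties, where the spins are twisted differential operators on projective space \cite{Lo}. The use of ad-nilpotency to single out a spherical Cherednik algebra is in the spirit of \cite{BEG}.

The paper is organized as follows. Section 2 fixes notation and describes the possible algebras of spins. Section 3 contains the computations in finite rank. In Section 4 we pass to complex rank, define $\cD(\cA)$ and find its basis. In Section 5 we compare it with Guay's algebra.

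\section{Preliminaries and notation}

\subsection{General notation}

We work over $\C$ and write $[n]=\{1,\dots,n\}$ and $a\circ b=ab+ba$. Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$, root vectors $X_\alpha$, coroots $H_\alpha$, highest root $\theta$ and dual Coxeter number $\hv$. The invariant form is normalized by $(\theta,\theta)=2$. Fix an orthonormal basis $e_a$ of $\g$. Repeated indices of this basis are summed over.

\begin{defn}
Set $\Omega=e_a\otimes e_a$, $C=e_ae_a$ and
$$\Sigma(X,Y)=[X,e_a]\circ[Y,e_a]\in U(\g).$$
For $\g=\sll_r$ let $X*Y\in\g$ be the traceless part of the matrix $XY+YX$. For other $\g$ set $X*Y=0$.
\end{defn}

The form $(X*Y,X')$ is totally symmetric, and $e_a*e_a=0$. For $\sll_2$ the product $*$ vanishes. We will use the standard identities
\begin{equation}\label{std}
\begin{gathered}
{}[X,e_a]\otimes e_a=-e_a\otimes[X,e_a],\qquad [e_a,[e_a,X]]=2\hv X,\\
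e_a[e_a,X]=\hv X,\qquad [[X,e_a],[Y,e_a]]=-\hv[X,Y].
\end{gathered}
\end{equation}

\begin{lemma}\label{ident}
In $U(\g)$ and $U(\g)^{\otimes2}$ we have
\begin{gather*}
\Sigma(e_a,e_a)=-4\hv C,\qquad e_a\Sigma(e_a,X)=-(\hv)^2X,\qquad e_a(e_a\circ X)=(2C-\hv)X,\\
[\Omega,[\Omega,X\otimes1]]=\tfrac12\big(\Sigma(e_a,X)\otimes e_a-e_a\otimes\Sigma(e_a,X)\big).
\end{gather*}
\end{lemma}
\begin{proof}
The first line follows from \eqref{std}, after writing $\Sigma(Y,X)=2[Y,e_b][X,e_b]+\hv[Y,X]$. For the second line,
$$[e_b\otimes e_b,[e_a,X]\otimes e_a]=\tfrac12(e_b\circ[e_a,X])\otimes[e_b,e_a]+\tfrac12[e_b,[e_a,X]]\otimes(e_b\circ e_a).$$
By \eqref{std} the first summand is $\frac12\Sigma(e_b,X)\otimes e_b$. The left side is skew under the flip of the factors, so the second summand is minus the flip of the first.
\end{proof}

\begin{lemma}\label{bilin}
Suppose $\g$ has rank at least $2$. Let $\phi:\g\otimes\g\to V$ be a map of $\g$-modules such that $\phi(X_\alpha,X_\beta)=0$ whenever $\alpha\neq\pm\beta$. Then $\phi(X,Y)=(X,Y)v$ for some $v\in V^\g$.
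\end{lemma}
\begin{proof}
Let $\alpha\ne\pm\beta$. Applying $X_\alpha$ to $\phi(X_{-\alpha},X_\beta)=0$ gives $\phi(H_\alpha,X_\beta)=0$. These $H_\alpha$ span $\h$, since for $\alpha$ not orthogonal to $\beta$ the coroot $H_\beta$ is a multiple of $H_\alpha-H_{s_\beta\alpha}$. So $\phi(\h,X_\beta)=0$, and likewise $\phi(X_\beta,\h)=0$. Applying $X_\beta$ gives $\phi(X_\beta,X_\beta)=0$. Thus the image of $\phi$ has no nonzero weights and is a trivial module.
\end{proof}

\subsection{Admissible data}

\begin{defn}
An \emph{admissible datum} $\cA=(A,t,k)$ consists of a quotient $A\neq\C$ of $U(\g)$ with center $\C$ and numbers $t,k\in\C$, such that for some $\kappa,\gamma\in\C$ the identity
\begin{equation}\label{adm}
\tfrac k4\Sigma(X,Y)-\tfrac t2X\circ Y=\kappa(X,Y)+\gamma\,X*Y
\end{equation}
holds in $A$. Outside type $A$ we put $\gamma=0$. For $\sll_2$ we choose $\gamma$ so that $2\gamma^2-k^2/2=-\kappa t$. We write $\p=\C1\oplus\g\subset A$.
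\end{defn}

The Casimir element $C$ is a scalar in $A$. Putting $X=Y=e_a$ in \eqref{adm} gives
\begin{equation}\label{kappa}
\kappa\dim\g=-(t+\hv k)C.
\end{equation}

\begin{ex}[Matrix data]
Let $\g=\sll_r$ with $r\geq2$, and $A=\End(\C^r)$. In $A$ we have $\Sigma(X,Y)=-rX\circ Y-2(X,Y)$ and $X\circ Y=X*Y+\frac2r(X,Y)$. So every pair $(t,k)$ is admissible, with
\begin{equation}\label{matpar}
\kappa=-\frac{t+rk}{r},\qquad \gamma=-\frac{2t+rk}4 .
\end{equation}
For $r=2$ this $\gamma$ satisfies $2\gamma^2-k^2/2=-\kappa t$. Here $\p=A$.
\end{ex}

Now suppose $\g$ is not of type $A$. By \cite{Jo,BJ} there is an ideal $\mathcal J\subset U(\g)$, the Joseph ideal, such that $\gr(U(\g)/\mathcal J)$ is the ring of functions on the closure of the minimal nilpotent orbit. The degree $j$ part of this ring is the irreducible module $V(j\theta)$.

\begin{prop}[Joseph data]\label{joseph}
If $\g$ is not of type $A$ and $k\neq0$, then $(U(\g)/\mathcal J,k,k)$ is admissible and $\kappa\ne0$.
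\end{prop}
\begin{proof}
By scaling we may take $t=k=1$. The center of $A=U(\g)/\mathcal J$ is $A^\g=\C$. The left side of \eqref{adm} defines a map of $\g$-modules from $S^2\g$ to the second filtration piece of $A$, which is $\C\oplus\g\oplus V(2\theta)$. Outside type $A$ the module $S^2\g$ does not contain $\g$. It contains $V(2\theta)$ once, generated by $X_\theta^2$. Only $\h$ contributes to $\Sigma(X_\theta,X_\theta)$, which therefore equals $4X_\theta^2$. So our map kills $X_\theta^2$ and takes values in $\C$. This proves \eqref{adm}.

Suppose $\kappa=0$. Then $C=0$ by \eqref{kappa}, and $\Sigma(X,Y)=2X\circ Y$ in $A$. Lemma \ref{ident} gives $-(\hv)^2X=-2\hv X$. Hence $\hv=2$, which happens only for $\sll_2$.
\end{proof}

\begin{lemma}\label{prim}
Let $\cA$ be admissible.

\textbf{a)} If $g\in A$ and $[\Omega,g\otimes1+1\otimes g]=0$, then $g\in\p$.

\textbf{b)} If $k=0$ and $\kappa\neq0$, then $A=\p$.
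\end{lemma}
\begin{proof}
a) We have $[e_a,g]\otimes e_a+e_a\otimes[e_a,g]=0$. Projecting the first factor to $A/\g$ shows that $[\g,g]\subset\g$. By complete reducibility, $g\in\g+A^\g=\p$.

b) Here $t\neq0$, so \eqref{adm} shows that $\p$ is a subalgebra. It contains $\g$, which generates $A$.
\end{proof}

\section{Spin Calogero--Moser operators}

\subsection{Definition and basic facts}

Fix an admissible datum $\cA$.

\begin{defn}
For a finite set $I$, let $\cM_I$ be the tensor product of $A^{\otimes I}$ with the localized Weyl algebra on generators $x_i,y_i$ $(i\in I)$, in which
$$[x_i,x_j]=[y_i,y_j]=0,\qquad [y_i,x_j]=t\delta_{ij},$$
and the differences $x_{ij}=x_i-x_j$ for $i\ne j$ are inverted. Set $\cM_n=\cM_{[n]}$ and $\cL_n=\cM_n^{S_n}$.
\end{defn}

We write $g_i$ for $g\in A$ placed in the $i$-th factor, and $y_{ij}=y_i-y_j$. Consider the Hamiltonian
$$L=\frac12\sum_iy_i^2+k\sum_{i<j}\frac{\kappa-t\Omega_{ij}}{x_{ij}^2}$$
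and the derivation $\delta=t^{-1}\ad L$ of $\cM_n$. If $t$ and $\kappa$ are treated as independent variables, then $L$ is central modulo $t$. So $\delta$ is defined for $t=0$ as well, by specialization. We write $\delta=\delta^0+\sum_{i<j}\delta^{ij}$ according to the terms of $L$.

\begin{defn}
For $X\in\g$ put $\rho_{ij}(X)=[X_i,\Omega_{ij}]=-[X_j,\Omega_{ij}]$. For $g\in A$ and $X\in\g$ define the following elements of $\cL_n$:
\begin{gather*}
\sK_m(g)=\sum_ig_ix_i^m,\qquad \sT_{p,q}(g)=\frac{p!}{(p+q)!}\,\delta^q\sK_{p+q}(g),\qquad
\sQ(X)=\sum_iX_iy_i+k\sum_{i<j}\frac{\rho_{ij}(X)}{x_{ij}},\\
\sP(X)=\frac12\sum_iX_i\,(x_i\circ y_i)+\frac k2\sum_{i<j}\frac{x_i+x_j}{x_{ij}}\rho_{ij}(X).
\end{gather*}
We write $\sK=\sK_1$, and let $U(\g)$ map to $\cL_n$ through $\sK_0$.
\end{defn}

\begin{prop}\label{rels}
For $X,Y\in\g$ and $m\geq0$ we have:

\textbf{a)} $\delta\sK_0(X)=0$, $\ \delta\sK(X)=\sQ(X)$ and $\delta\sQ(X)=0$;

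\textbf{b)} $[\sK(X),\sQ(Y)]=\sP([X,Y])-\frac k4\Sigma(X,Y)+\gamma\,X*Y+n\kappa(X,Y)$;

\textbf{c)} $[\sK_{m+1}(e_a),\sQ(e_a)]-\hv k\sum_{l=0}^m\sK_l(e_a)\sK_{m-l}(e_a)=(m+1)(\dim\g)\,\kappa\,\sK_m(1)$.
\end{prop}
\begin{proof}
a) The first two formulas follow from the invariance of $\Omega$. We sort the terms of $\delta\sQ(X)$ by the indices involved. The terms involving exactly the indices $1,2$ are
\begin{align*}
\delta^0\big(k\rho_{12}(X)x_{12}^{-1}\big)&=-\tfrac k2\rho_{12}(X)\,(y_{12}\circ x_{12}^{-2}),\\
\delta^{12}(X_1y_1+X_2y_2)&=\tfrac k2\rho_{12}(X)\,(y_{12}\circ x_{12}^{-2})+k\big((\kappa-t\Omega_{12})\circ(X_1-X_2)\big)x_{12}^{-3},\\
\delta^{12}\big(k\rho_{12}(X)x_{12}^{-1}\big)&=k^2[\Omega_{12},[\Omega_{12},X_1]]\,x_{12}^{-3}.
\end{align*}
In the second line we used that $(X_1+X_2)(y_1+y_2)$ is killed by $\delta^{12}$. Let $G(X,Y)$ denote the left side of \eqref{adm}. By Lemma \ref{ident}, the three lines add up to
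$$2kx_{12}^{-3}\big(G(e_a,X)\otimes e_a-e_a\otimes G(e_a,X)+\kappa(X_1-X_2)\big).$$
This vanishes by \eqref{adm}, because the tensor $(e_a*X)\otimes e_a$ is symmetric.

For the terms involving the indices $1,2,3$, put $\Phi=[\Omega_{12},\Omega_{13}]=-[\Omega_{12},\Omega_{23}]$. This tensor is invariant and totally skew. We have
$$\delta^{12}\Big(\frac{k\rho_{13}(X)}{x_{13}}+\frac{k\rho_{23}(X)}{x_{23}}\Big)=\frac{k^2[X_3,\Phi]}{x_{12}^2}\Big(\frac1{x_{13}}-\frac1{x_{23}}\Big)=-\frac{k^2[X_3,\Phi]}{x_{12}x_{13}x_{23}}.$$
Since $\Phi/(x_{12}x_{13}x_{23})$ is symmetric, adding the terms from $\delta^{13}$ and $\delta^{23}$ gives a multiple of $[X_1+X_2+X_3,\Phi]=0$. All other terms of $\delta\sQ(X)$ are zero.

b) The terms with one index are $\frac12[X,Y]_i(x_i\circ y_i)-\frac t2(X\circ Y)_i$. For the terms with two indices, write
$$X_ix_i+X_jx_j=\tfrac12(X_i+X_j)(x_i+x_j)+\tfrac12(X_i-X_j)x_{ij}.$$
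The first summand produces the remaining part of $\sP([X,Y])$. The second produces
$$\frac k2\sum_{i<j}[X_i-X_j,\rho_{ij}(Y)]=-\frac k2\sum_{i\neq j}[X,e_a]_i[Y,e_a]_j=-\frac k4\Sigma(X,Y)+\frac k4\sum_i\Sigma(X,Y)_i .$$
Now apply \eqref{adm} in each tensor factor.

c) We have $[(e_a)_i,\rho_{ij}(e_a)]=2\hv\Omega_{ij}=-[(e_a)_j,\rho_{ij}(e_a)]$. Hence
$$[\sK_{m+1}(e_a),\sQ(e_a)]=-(m+1)tC\,\sK_m(1)+\hv k\sum_{l=0}^m\sum_{i\ne j}\Omega_{ij}x_i^lx_j^{m-l}.$$
The inner sum equals $\sK_l(e_a)\sK_{m-l}(e_a)-C\,\sK_m(1)$, and \eqref{kappa} finishes the proof.
\end{proof}

\subsection{Symbols}\label{symb}

Moving every $y_i$ to the right identifies $\cM_n$, as a vector space, with
$$\cP_n=A^{\otimes n}\otimes\C[x_i,x_{ij}^{-1}][y_1,\dots,y_n].$$
We view $\cP_n$ as an algebra in which the $x_i$ and $y_i$ are central, graded by the degree in $y$. The top degree of an element is its \emph{order}, and its top component is its \emph{symbol}. The symbol of a product is the product of the symbols, provided the latter is nonzero. We call an element \emph{polynomial} if it lies in $A[x,y]^{\otimes n}$.

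Under this identification $\delta=D+\Theta+(\text{operators lowering the degree})$, where
$$D=\sum_iy_i\frac{\partial}{\partial x_i},\qquad \Theta=\frac t2\sum_i\frac{\partial^2}{\partial x_i^2}-k\sum_{i<j}x_{ij}^{-2}\,[\Omega_{ij},\,\cdot\,]$$
have degrees $1$ and $0$. Suppose $\delta^sF=0$ with $s\geq1$, and let $f$ and $f'$ be the components of $F$ of the top degree $d$ and of degree $d-1$. Then
\begin{equation}\label{two}
D^sf=0,\qquad D^sf'+\sum_{j=0}^{s-1}D^j\,\Theta D^{s-1-j}f=0.
\end{equation}
Let $\Lambda$ denote the locus $x_1=x_2$, $y_1=y_2$.

\begin{lemma}\label{poles}
\textbf{a)} If $f\in\cP_n$ and $D^sf=0$, then $f$ is polynomial.

\textbf{b)} Let $f',g_0,\dots,g_{s-1}\in\cP_n$, where each $g_j$ has a pole of order at most $2$ along $x_1=x_2$. If $D^sf'+\sum_jD^jg_j=0$, then $x_{12}^2g_{s-1}$ vanishes on $\Lambda$.
\end{lemma}
\begin{proof}
Suppose an element has a pole of order $l\ge1$ along $x_1=x_2$, with leading coefficient $R$. Its image under $D$ has a pole of order $l+1$, with leading coefficient $-ly_{12}R\ne0$. The same holds along every $x_i=x_j$, which proves a).

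In b), let $R'$ be the restriction of $x_{12}^2g_{s-1}$ to $x_1=x_2$. The sum $\sum_jD^jg_j$ has a pole of order at most $s+1$, and the coefficient of $x_{12}^{-s-1}$ is $(-1)^{s-1}s!\,y_{12}^{s-1}R'$. So $f'$ has at most a simple pole, with residue $R$, say. It contributes $(-1)^ss!\,y_{12}^sR$ to the same coefficient. Hence $R'=y_{12}R$, and $R$ is a polynomial in $y$.
\end{proof}

Applying this to \eqref{two} gives the following.

\begin{cor}\label{nilsymb}
If $F\in\cM_n$ is killed by a power of $\delta$, then its symbol $f$ is polynomial, and for $n\geq2$ the element $k[\Omega_{12},f]$ vanishes on $\Lambda$.
\end{cor}

\subsection{Extended Cherednik algebras}

Let $\cA$ be a matrix datum, and let $\sigma_{ij}=\Omega_{ij}+1/r\in A^{\otimes n}$ be the flip of two copies of $\C^r$. The extended Cherednik algebra $H_{t,k}(n,r)$ of \cite{EKL} is realized in $\cM_n\rtimes S_n$ as the subalgebra generated by $S_n$, $A^{\otimes n}$, the $x_i$ and the commuting Dunkl operators
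$$\nabla_i=y_i+k\sum_{j\neq i}x_{ij}^{-1}s_{ij}\sigma_{ij}.$$
This is the usual Dunkl embedding, since $s_{ij}\sigma_{ij}$ permutes the $x$'s and $y$'s and commutes with $A^{\otimes n}$. The parameters agree with those of \cite{Kal}: for $i\neq j$ we have $[\nabla_i,x_j]=ks_{ij}\sigma_{ij}$ and $[\nabla_i,x_i]=t-k\sum_{l\ne i}s_{il}\sigma_{il}$.

Let $\mathbf e\in\C[S_n]$ be the symmetrizer. Kalinov's elements of the spherical subalgebra are
$$T_{p,q,n}(g)=\sum_ig_i\,\mathrm{Sym}(x_i^p\nabla_i^q)\,\mathbf e,$$
where Sym is the average over all orderings of the factors.

\begin{lemma}\label{cher}
For a matrix datum and $g\in A$ we have $T_{p,q,n}(g)=\sT_{p,q}(g)\mathbf e$ and $\delta^{m+1}\sK_m(g)=0$.
\end{lemma}
\begin{proof}
Both identities are polynomial in $t$, so we may assume $t\neq0$. Put $L'=\frac12\sum_i\nabla_i^2$. The standard formula for the Dunkl Laplacian reads
$$L'=\frac12\sum_iy_i^2-\sum_{i<j}\frac{k(k+ts_{ij}\sigma_{ij})}{x_{ij}^2}.$$
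By \eqref{matpar}, $L'\mathbf e=L\mathbf e$. The derivation $t^{-1}\ad L'$ sends $x_i$ to $\nabla_i$ and kills $\nabla_i$ and $A^{\otimes n}$. Applying its powers to $\sK_m(g)$ and multiplying by $\mathbf e$ gives both claims.
\end{proof}

\section{DDCA in complex rank}

In this section $\cA$ is either a matrix datum or an admissible datum with $\kappa\neq0$.

\subsection{Definition}

For $F\in\cL_m$ and a set $I$ of size $m$, let $F_I\in\cM_I$ be the copy of $F$ with indices in $I$. Define a sequence $\la F\ra\in\prod_{n\ge0}\cL_n$ by
$$\la F\ra_n=\sum_{I\subset[n],\ |I|=m}F_I .$$
Let $\cL$ be the span of all these sequences. If $E=\sum_m\la E^{(m)}\ra$ with $E^{(m)}\in\cL_m$, then $E_J=\sum_{I\subset J}E_I^{(|I|)}$, where $E_J$ denotes the copy of the term $E_{|J|}$. So the \emph{components} $E^{(m)}$ are recovered from $E$ by inclusion--exclusion. The space $\cL$ is an algebra, since
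\begin{equation}\label{prod}
\la F\ra\la F'\ra=\sum_l\Big\la\sum_{I\cup J=[l]}F_IF'_J\Big\ra .
\end{equation}
The derivation $\delta$ acts on sequences term by term. It preserves $\cL$, because $\delta^{ij}$ kills $\cM_I$ unless $I$ contains $i$ or $j$. The elements $\sK_m(g)$, $\sQ(X)$, $\sP(X)$ and $\sT_{p,q}(g)$, taken for all $n$ at once, belong to $\cL$. The central element $N=\sK_0(1)$ is the sequence whose $n$-th term is $n$.

\begin{defn}
The algebra $\cD(\cA)$ consists of the elements of $\cL$ that are killed by a power of $\delta$.
\end{defn}

Now let $\nu\in\C\setminus\mathbb Z_{\ge0}$, so that the Deligne category $\Rep(S_\nu)$ is semisimple \cite{De}.

\begin{cons}
Let $\mathbb X_m\in\Rep(S_\nu)$ interpolate the permutation representation on $m$-tuples of distinct indices. An injection $\iota:[l]\to[m]$ gives maps $\iota_*:\cM_l\to\cM_m$ and $\iota^*:\mathbb X_m\to\mathbb X_l$. Define the ind-object $\cM_\nu$ as the quotient of $\bigoplus_m\cM_m\otimes\mathbb X_m$ by the images of all the maps $\iota_*\otimes1-1\otimes\iota^*$ out of $\cM_l\otimes\mathbb X_m$. It becomes an algebra when we split $\mathbb X_l\otimes\mathbb X_m$ according to which indices coincide. For representations of $S_n$ the same recipe returns $\cM_n$.

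The space $\Hom(\C,\mathbb X_m)$ has a standard basis consisting of one vector, and $\mathbb X_{l+1}\to\mathbb X_l$ multiplies these vectors by $\nu-l$. As $\Hom(\C,-)$ is exact, $\Hom(\C,\cM_\nu)$ is $\bigoplus_l\cL_l$ with the product \eqref{prod}, modulo the relations $\la\la F\ra_{l+1}\ra=(\nu-l)\la F\ra$ for $F\in\cL_l$. In $\cL$ we have
\begin{equation}\label{binom}
\big\la\la F\ra_M\big\ra=\binom{N-l}{M-l}\la F\ra\qquad(F\in\cL_l,\ M\ge l).
\end{equation}
Therefore $\Hom(\C,\cM_\nu)=\cL/(N-\nu)$.
\end{cons}

\begin{defn}
The algebra $\widetilde\cD_\nu(\cA)$ consists of the elements of $\Hom(\C,\cM_\nu)=\cL/(N-\nu)$ that are killed by a power of $\delta$.
\end{defn}

\subsection{Basis of DDCA}

Fix a total order on the elements $\sT_{p,q}(g)$, where $p,q\ge0$ and $g$ runs over the basis $\{1,e_a\}$ of $\p$.

\begin{thm}\label{basis}
The ordered monomials in these elements form a basis of $\cD(\cA)$.
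\end{thm}
\begin{proof}
First we check that they lie in $\cD(\cA)$. For matrix data this is Lemma \ref{cher}. If $\kappa\neq0$, then by Proposition \ref{rels}c) each $\sK_m(g)$ with $g\in\p$ lies in the algebra generated by the $\sK_0(X)$, $\sK(X)$ and $\sQ(X)$. These lie in $\cD(\cA)$ by Proposition \ref{rels}a).

Let $0\ne E\in\cL$ have order $d$ and symbol $f=\sum_{l\le m}\la f^{(l)}\ra$, with $f^{(m)}\neq0$. Call $f^{(m)}$ the \emph{leading term} of $E$ and $(d,m)$ its \emph{type}. We order the types lexicographically.

The symbol of $\sT_{p,q}(g)$ is $\la gx^py^q\ra$. By \eqref{prod}, the leading term of $\sT_{p_1,q_1}(g_1)\cdots\sT_{p_m,q_m}(g_m)$ is the symmetrization of $\bigotimes_ig_ix^{p_i}y^{q_i}$. So the leading terms of the ordered monomials form a basis of $\bigoplus_m(\p[x,y]^{\otimes m})^{S_m}$. In particular the monomials are linearly independent. By induction on the type, it remains to show that the leading term of any $E\in\cD(\cA)$ lies in $\p[x,y]^{\otimes m}$.

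By Corollary \ref{nilsymb} all terms of the sequence $f$ are polynomial, and hence so are its components. This finishes the proof if $m=0$ or $A=\p$. Otherwise $k\neq0$ by Lemma \ref{prim}b). Put $J=\{3,\dots,m+1\}$. For every $J'\subset J$, Corollary \ref{nilsymb} shows that $[\Omega_{12},f_{\{1,2\}\cup J'}]$ vanishes on $\Lambda$. Now
$$\sum_{J'\subset J}(-1)^{|J\setminus J'|}f_{\{1,2\}\cup J'}=f^{(m-1)}_J+f^{(m)}_{\{1\}\cup J}+f^{(m)}_{\{2\}\cup J},$$
and the first summand on the right commutes with $\Omega_{12}$. Hence
\begin{equation}\label{key}
\big[\Omega_{12},\ f^{(m)}_{\{1\}\cup J}+f^{(m)}_{\{2\}\cup J}\big]\ \text{ vanishes on }\Lambda.
\end{equation}
Apply any linear functional to the factors indexed by $J$, and evaluate at any point of $\Lambda$. Lemma \ref{prim}a) then shows that $f^{(m)}\in\p[x,y]\otimes A[x,y]^{\otimes(m-1)}$. Since $f^{(m)}$ is symmetric, it lies in $\p[x,y]^{\otimes m}$.
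\end{proof}

\begin{cor}\label{kalinov}
For a matrix datum, $\cD(\cA)$ is Kalinov's algebra $\cD_{t,k}(r)$, with $\sT_{p,q}(g)$ corresponding to his $T_{p,q}(g)$.
\end{cor}
\begin{proof}
We use two facts from \cite[Sections 5.3 and 6.4]{Kal}, whose proofs do not depend on $r$. The algebra $\cD_{t,k}(r)$ has a basis consisting of the symmetrized monomials in elements $T_{p,q}(g)$, where $g$ runs over a basis of $\End(\C^r)$ containing $1$. For each $n\geq1$ there is a homomorphism $\cD_{t,k}(r)\to\mathbf eH_{t,k}(n,r)\mathbf e$ with $T_{p,q}(g)\mapsto T_{p,q,n}(g)$.

An element of $\cL$ is determined by its terms with $n\ge1$. So by Lemma \ref{cher} these homomorphisms combine into a homomorphism $\cD_{t,k}(r)\to\cD(\cA)$. Symmetrized monomials have the same leading terms as ordered ones, so it takes a basis to a basis.
\end{proof}

\subsection{The central element}

\begin{prop}\label{special}
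For every $\nu\in\C\setminus\mathbb Z_{\ge0}$, the map $\cD(\cA)/(N-\nu)\to\widetilde\cD_\nu(\cA)$ is an isomorphism.
\end{prop}
\begin{proof}
The element $N-\nu$ is invertible in $\prod_n\cL_n$ and is killed by $\delta$. So if $(N-\nu)E\in\cD(\cA)$ with $E\in\cL$, then $E\in\cD(\cA)$. This gives injectivity.

For surjectivity we adapt the proof of Theorem \ref{basis}. For $l\le M$ and $F\in\cL_l$ put
$$c_l=\binom{\nu-l}{M-l}^{-1},\qquad \ev_M\la F\ra=c_l\la F\ra_M .$$
Extend $\ev_M$ linearly, so that it is defined on any given $E\in\cL$ once $M$ is large. By \eqref{binom}, $E\equiv\la\ev_ME\ra$ modulo $N-\nu$. Also $\ev_M$ kills $(N-\nu)\la F\ra=\la\la F\ra_{l+1}\ra-(\nu-l)\la F\ra$ for $l<M$, because $(M-l)c_{l+1}=(\nu-l)c_l$. So any identity in $\cL/(N-\nu)$ gives an identity in $\cL_M$ for large $M$. The map $\ev_M$ commutes with $D$.

The grading by degree in $y$ descends to $\cL/(N-\nu)$. Let $E\in\widetilde\cD_\nu(\cA)$ be nonzero, of order $d$, and let $f,f'\in\cL$ represent its two top components. Then \eqref{two} holds modulo $N-\nu$. By Lemma \ref{poles}a), $\ev_Mf$ is polynomial for large $M$. So we may choose $f=\sum_{l\le m}\la f^{(l)}\ra$ with all $f^{(l)}$ polynomial and with $m$ minimal. Fix a graded decomposition $A[x,y]=\C1\oplus\mathfrak a$. By \eqref{binom} we may assume in addition that $f^{(l)}\in\mathfrak a^{\otimes l}$.

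We claim that $f^{(m)}\in\p[x,y]^{\otimes m}$. As before we may assume $m\geq1$ and $k\ne0$. Apply $\ev_M$ to the second equation in \eqref{two}. Modulo terms regular along $x_1=x_2$,
$$\ev_M(\Theta f)\equiv-kx_{12}^{-2}\sum_{I\subset[M],\ |I|\le m}c_{|I\cup\{1,2\}|}\,[\Omega_{12},f^{(|I|)}_I].$$
By Lemma \ref{poles}b), the sum on the right vanishes on $\Lambda$. Project the factors indexed by $J=\{3,\dots,m+1\}$ to $\mathfrak a$, and the factors with index greater than $m+1$ to $\C1$. Only the sets $I=\{1\}\cup J$ and $I=\{2\}\cup J$ contribute, both with coefficient $c_{m+1}\neq0$. This gives \eqref{key}, and the claim follows.

We can therefore subtract from $E$ an element of $\cD(\cA)$ so as to lower the pair $(d,m)$. Induction finishes the proof.
\end{proof}

\begin{prop}\label{center}
If $t\ne0$, the center of $\cD(\cA)$ is $\C[N]$. If $t=0$, it is the polynomial algebra on the elements $\sT_{p,q}(1)$, $p,q\ge0$.
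\end{prop}
\begin{proof}
Let $E$ be central, with symbol $f$. Each $f_n$ commutes in $\cP_n$ with all $\sum_iX_ix_i^m$. By the Vandermonde determinant it commutes with each $X_i$, so it is scalar valued.

If $t=0$, the elements $\sK_m(1)$ are central in $\cL$, and $\delta$ preserves the center. So the $\sT_{p,q}(1)$ are central. Subtracting polynomials in them from $E$ and using induction on the type gives the claim.

If $t\neq0$, then $[E,\sK_m(1)]=0$ gives $\sum_ix_i^{m-1}\partial f_n/\partial y_i=0$ for all $m\geq1$. So $E$ has order $0$ and $E=f$. Now $0=[\sQ(X),E_n]=t\sum_iX_i\,\partial E_n/\partial x_i$. Hence the terms of $E$ are constants, and so are its components. Thus $E\in\C[N]$.
\end{proof}

\section{Guay's construction}

\subsection{Guay's DDCA of arbitrary type}

Let $\lambda,\gamma\in\C$, where $\gamma=0$ unless $\g$ is of type $A$. Consider the free algebra on symbols $X$, $K(X)$, $Q(X)$ that are linear in $X\in\g$. It has a derivation $\partial$ with $\partial X=0$, $\partial K(X)=Q(X)$ and $\partial Q(X)=0$. In it, set $K_0(X)=X$, $K_1(X)=K(X)$ and
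\begin{gather*}
K_{m+1}(X)=\frac1{2\hv}[K(e_a),K_m([e_a,X])]\qquad(m\ge1),\\
Z_m=\frac1{(m+1)\dim\g}\Big([K_{m+1}(e_a),Q(e_a)]-\hv\lambda\sum_{l=0}^mK_l(e_a)K_{m-l}(e_a)\Big),\\
T_{p,q}(X)=\frac{p!}{(p+q)!}\,\partial^qK_{p+q}(X),\qquad Z_{p,q}=\frac{p!}{(p+q)!}\,\partial^qZ_{p+q}.
\end{gather*}
We use the same letters for the images of these elements in the following algebra.

\begin{defn}\label{guay}
The algebra $\DD_{\lambda,\gamma}(\g)$ is generated by an element $Z$ and by elements $X,K(X),Q(X),P(X)$, linear in $X\in\g$, with the following relations. The assignments $X\mapsto X$, $Xu\mapsto K(X)$ and $X\mapsto X$, $Xv\mapsto Q(X)$ extend to homomorphisms from $U(\g[u])$ and $U(\g[v])$. Moreover $[X,P(Y)]=P([X,Y])$ and
\begin{equation}\label{KQ}
[K(X),Q(Y)]=P([X,Y])-\tfrac\lambda4\Sigma(X,Y)+\gamma\,X*Y+(X,Y)Z .
\end{equation}
For $\g=\sll_2$ we also require, for all $X\in\g$ and all linear combinations $W$ of $K$ and $Q$,
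\begin{equation}\label{sl2}
\begin{gathered}
{}[[W(H_\theta),W(X_\theta)],W(X_\theta)]=0,\qquad [Z,W(X)]=0,\\
[Z_1,Q(X)]=\big(2\gamma^2-\tfrac{\lambda^2}2\big)X .
\end{gathered}
\end{equation}
\end{defn}

Putting $X=Y=e_a$ in \eqref{KQ} gives $Z=Z_0$. So the elements $X$, $K(X)$, $Q(X)$ generate $\DD_{\lambda,\gamma}(\g)$.

\begin{rem}
In \cite[Definition 2.2]{GY} there is no generator $Z$, and \eqref{KQ} is imposed only for $X=X_\alpha$, $Y=X_\beta$ with $\alpha\neq-\beta$. By Lemma \ref{bilin} this gives the same algebra whenever the rank is at least $2$. Changing the normalization of the form only rescales $\lambda$. In type $A$, Guay's second parameter is $\beta=\gamma+\lambda/2$.\footnote{The formula printed in \cite[Definition 6.1.1]{Kal} for $X=E_{ab}$, $Y=E_{cd}$ omits a term when $a=c$ or $b=d$. The remark that follows it there agrees with \eqref{KQ}.}
\end{rem}

\begin{rem}\label{dual}
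The automorphism $X\mapsto-X^T$ of $\sll_r$ preserves the form and changes the sign of $*$. So it induces an isomorphism $\DD_{\lambda,\gamma}(\sll_r)\simeq\DD_{\lambda,-\gamma}(\sll_r)$, which takes each $Z_{p,q}$ to $Z_{p,q}$.
\end{rem}

\subsection{The undeformed algebra}

Let $S=\C[u,v]$, with the Poisson bracket $\{u,v\}=1$ and the ideal $\mathfrak m=(u,v)$. The universal central extension of $\g\otimes S$ is $\hg=(\g\otimes S)\oplus z(S)$, where $z(S)$ is a central copy of $S$ and
$$[Xa,Yb]=[X,Y]ab+(X,Y)\,z(\{a,b\}).$$
See \cite{Ka}; here we identify $\Omega^1_S/dS$ with $\Omega^2_S\simeq S$. We will use the standard fact behind this description. A skew bilinear form $\chi$ on $S$ with
$$\chi(ab,c)+\chi(bc,a)+\chi(ca,b)=0$$
is a linear function of $\{a,b\}$. We grade $\hg$ by $\deg(Xa)=\deg a$ and $\deg z(a)=\deg a+2$.

For rank at least $3$ the next statement goes back to \cite{Gu,GY}. We give a proof that covers all ranks.

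\begin{prop}\label{pres}
For every simple $\g$ there is an isomorphism $\DD_{0,0}(\g)\simeq U(\hg)$ with $T_{p,q}(X)\mapsto Xu^pv^q$ and $Z_{p,q}\mapsto z(u^pv^q)$.
\end{prop}
\begin{proof}
For $\lambda=\gamma=0$ the relations define a graded Lie algebra $\mathfrak L$, generated in degrees $0$ and $1$, and $\DD_{0,0}(\g)=U(\mathfrak L)$. There is a surjection $\pi:\mathfrak L\to\hg$ that sends $X$, $K(X)$, $Q(X)$, $P(X)$, $Z$ to $X$, $Xu$, $Xv$, $Xuv$, $z(1)$. The formulas for $T_{p,q}(X)$ and $Z_{p,q}$ hold because $\partial$ corresponds to the derivation $v\,\partial/\partial u$ of $\hg$.

The relations show directly that $\pi$ is bijective in degrees at most $2$. Suppose that it is not injective, and let $d\ge3$ be the least degree in which it has a kernel. Choose an irreducible $\g$-module $V$ and a $\g$-map $\eta:\mathfrak L_d\to V$ that is nonzero on $\ker\pi$. For homogeneous $\xi,\xi'\in\hg$ of positive degrees with sum $d$, put
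$$\omega(\xi,\xi')=\eta([\pi^{-1}\xi,\pi^{-1}\xi']).$$
Then $\omega$ is skew and equivariant. It satisfies the cocycle identity on triples of positive degrees with sum $d$. We will find a linear map $\ell:\hg_d\to V$ with $\omega(\xi,\xi')=\ell([\xi,\xi'])$. Since $\mathfrak L_d=[\mathfrak L_1,\mathfrak L_{d-1}]$, this gives $\eta=\ell\circ\pi$, a contradiction. Below, $a,b,c\in\mathfrak m$ are homogeneous.

\emph{Step 1: $\omega$ vanishes when one argument lies in $z(S)$.} For $H\in\h$ with $(H,H)\ne0$, the brackets $[Ha,Hb]$ span $z(S)$. The cocycle identity gives $\omega(z(f),[\xi,\xi'])=0$. So we only need to consider $\omega(z(f),Xc)$ with $c$ linear. This is an equivariant function of $X$.

Suppose the rank is at least $2$. Choose $H$ with $\theta(H)=0$ and $(H,H)\neq0$. The cocycle identity for $Ha,Hb,X_\theta c$ gives $\omega([Ha,Hb],X_\theta c)=0$, as required.

Suppose $\g=\sll_2$. We may assume $V=\g$ and write $\omega(z(f),Xc)=\mu(f,c)X$, where $\mu(f,c)=0$ for $c\in\mathfrak m^2$. The cocycle identity for $Ha,Hb,Hc$ reads
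$$\mu(\{a,b\},c)+\mu(\{b,c\},a)+\mu(\{c,a\},b)=0.$$
If $d\ge5$, take $c$ linear, $a$ quadratic and $b$ of degree $d-3$. We get $\mu(\{a,b\},c)=0$, and such brackets $\{a,b\}$ span the polynomials of degree $d-3$. If $d=4$, take $b,c$ linear and $a=c^2$. We get $\mu(c,c)=0$, so $\mu$ is skew on linear forms, and $\mu(u,v)=0$ by the last relation in \eqref{sl2}. If $d=3$, then $\mu=0$ by the second relation in \eqref{sl2}.

\emph{Step 2: trivial $V$.} Put $\phi_{a,b}(X,Y)=\omega(Xa,Yb)$. By Step 1, the cocycle identity becomes
\begin{equation}\label{cyc}
\phi_{ab,c}([X,Y],X')+\phi_{bc,a}([Y,X'],X)+\phi_{ca,b}([X',X],Y)=0.
\end{equation}
If $V$ is trivial, then $\phi_{a,b}(X,Y)=(X,Y)\chi(a,b)$ with $\chi$ skew. Extend $\chi$ by zero to all other pairs of degrees. By \eqref{cyc} it satisfies the cyclic identity above, so it is a linear function of $\{a,b\}$. This provides $\ell$. From now on $V$ is nontrivial.

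\emph{Step 3: for $\deg a\ge2$ the map $\phi_{a,b}$ depends only on $ab$.} Put $X=Y$ in \eqref{cyc}. We find that $\phi=\phi_{bc,a}-\phi_{ca,b}$ satisfies $\phi([X,X'],X)=0$.

For $\sll_2$ this gives $\phi(X_\theta,H_\theta)=0$. Hence $\phi=0$, since $X_\theta\otimes H_\theta$ projects nontrivially to both nontrivial summands of $\g\otimes\g$. For higher rank, polarize in $X$ and take $X'=H\in\h$ to get
$$\alpha(H)\phi(X_\alpha,X_\beta)+\beta(H)\phi(X_\beta,X_\alpha)=0.$$
So $\phi(X_\alpha,X_\beta)=0$ for $\alpha\ne\pm\beta$, and $\phi=0$ by Lemma \ref{bilin}.

Thus $\phi_{ab,c}=\phi_{bc,a}=\phi_{ca,b}$. These moves connect any two factorizations of a monomial of degree $d\geq3$ whose first factor has degree at least $2$. So $\phi_{a,b}=\phi_{ab}$ for $\deg a\geq2$, where $\phi_f$ depends linearly on $f$. By \eqref{cyc},
\begin{equation}\label{cyc2}
\phi_f([X,Y],X')+\phi_f([Y,X'],X)+\phi_f([X',X],Y)=0.
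\end{equation}

\emph{Step 4: each $\phi_f$ is skew.} If $d\geq4$, factor a monomial $f$ into two factors of degree at least $2$ and use the skew symmetry of $\omega$.

Let $d=3$ and suppose the rank is at least $2$. Applying \eqref{cyc2} to $H,H',X_\alpha$ shows that $\phi_f(X_\alpha,H)=0$ whenever $\alpha(H)=0$. For $\alpha\ne\pm\beta$ choose $H$ with $\alpha(H)=1$ and $\beta(H)=-1$. Then \eqref{cyc2} for $H,X_\alpha,X_\beta$ gives $\phi_f(X_\alpha,X_\beta)+\phi_f(X_\beta,X_\alpha)=0$. By Lemma \ref{bilin} the symmetric part of $\phi_f$ vanishes.

Let $d=3$ and $\g=\sll_2$. If $V=\g$, then $\phi_f$ is automatically skew. If $V=V(2\theta)$, the first relation in \eqref{sl2} gives $\phi_{c^3}(X_\theta,X_\theta)=0$ for linear $c$. So $\phi_{c^3}=0$, and cubes span the cubic forms.

Finally, by \eqref{cyc2} each $\phi_f$ is a $2$-cocycle of $\g$ with trivial coefficients. By Whitehead's lemma $\phi_f(X,Y)=\ell_f([X,Y])$ for a unique linear map $\ell_f$. Put $\ell(Xf)=\ell_f(X)$ and $\ell(z(S))=0$. Then $\omega(Xa,Yb)=\ell([Xa,Yb])$ when $\deg a\ge2$, and by skew symmetry also when $\deg a=1$.
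\end{proof}

Order the elements $T_{p,q}(e_a)$ and $Z_{p,q}$ in the same way as the elements $\sT_{p,q}(e_a)$ and $\sT_{p,q}(1)$. Let $R=\C[\lambda,\gamma]$ in type $A$, and $R=\C[\lambda]$ otherwise. Let $\DD_R(\g)$ be the $R$-algebra given by Definition \ref{guay} with variable parameters.

\begin{cor}\label{span}
The ordered monomials in $T_{p,q}(e_a)$ and $Z_{p,q}$ span $\DD_R(\g)$ over $R$. Hence they span every $\DD_{\lambda,\gamma}(\g)$.
\end{cor}
\begin{proof}
Grade $\DD_R(\g)$ by giving $X$ degree $0$, giving $K(X),Q(X)$ degree $1$, and giving $P(X),Z,\lambda,\gamma$ degree $2$. The monomials are homogeneous. By Proposition \ref{pres} they span modulo $(\lambda,\gamma)$. Now use induction on the degree.
\end{proof}

\subsection{Construction of the homomorphism $\DD_{k,\gamma}(\g)\to\cD(\cA)$}

\begin{prop}\label{psi}
Let $\cA=(A,t,k)$ be a matrix datum or an admissible datum with $\kappa\ne0$. There is a homomorphism $\psi:\DD_{k,\gamma}(\g)\to\cD(\cA)$ that sends $X$, $K(X)$, $Q(X)$, $P(X)$, $Z$ to $\sK_0(X)$, $\sK(X)$, $\sQ(X)$, $\sP(X)$, $\kappa N$. It satisfies
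\begin{equation}\label{images}
\psi(T_{p,q}(X))=\sT_{p,q}(X),\qquad \psi(Z_{p,q})=\kappa\,\sT_{p,q}(1).
\end{equation}
\end{prop}
\begin{proof}
The map $Xu^m\mapsto\sK_m(X)$ is a homomorphism of Lie algebras. By Proposition \ref{rels}a) we have $\delta^{m+1}\sK_m(X)=0$. So by the Leibniz rule $Xv^m\mapsto\delta^m\sK_m(X)/m!$ is a homomorphism too, and it sends $Xv$ to $\sQ(X)$. The map $\sP$ is clearly equivariant. Relation \eqref{KQ} is Proposition \ref{rels}b), which also shows that $\sP(X)\in\cD(\cA)$.

The map from the free algebra to $\cD(\cA)$ intertwines $\partial$ with $\delta$. It sends $K_m(X)$ to $\sK_m(X)$, and by Proposition \ref{rels}c) it sends $Z_m$ to $\kappa\sK_m(1)$. This gives \eqref{images}.

It remains to check \eqref{sl2} for $\g=\sll_2$. The first relation holds for $\sK$ and for $\sQ$. The automorphism $\exp(\epsilon\delta)$ of $\cD(\cA)$ shows that it holds for $\sK+\epsilon\sQ$. The second relation holds because $N$ is central. The third holds because $[\kappa\sK_1(1),\sQ(X)]=-\kappa t\,\sK_0(X)$ and $-\kappa t=2\gamma^2-k^2/2$.
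\end{proof}

For matrix data, \eqref{matpar} gives $\beta=-\frac t2-\frac{k(r-2)}4$. So under the identification of Corollary \ref{kalinov}, $\psi$ is the map of \cite[Section 6.2]{Kal} when $r\ge4$.

\subsection{Bijectivity of $\psi$}

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra, and let $\cA$ be an admissible datum with $\kappa\neq0$. Then
$$\psi:\DD_{k,\gamma}(\g)\to\cD(\cA)$$
is an isomorphism. For every $\nu\in\C\setminus\mathbb Z_{\ge0}$ it induces an isomorphism $\DD_{k,\gamma}(\g)/(Z-\kappa\nu)\simeq\widetilde\cD_\nu(\cA)$. Every algebra $\DD_{\lambda,\gamma}(\g)$ with $(\lambda,\gamma)\neq(0,0)$ is isomorphic to such a $\cD(\cA)$.
\end{thm}
\begin{proof}
By \eqref{images}, $\psi$ sends the spanning set of Corollary \ref{span} bijectively to the basis of Theorem \ref{basis}, up to nonzero scalars. So it is an isomorphism. The second claim follows from Proposition \ref{special}.

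For the last claim, outside type $A$ take the Joseph datum with $k=\lambda$. For $\sll_r$ take the matrix datum with $k=\lambda$ and $t=-2\gamma-r\lambda/2$. It has $\kappa\neq0$ unless $4\gamma=r\lambda$. If $4\gamma=r\lambda\neq0$, first replace $\gamma$ by $-\gamma$ using Remark \ref{dual}.
\end{proof}

\begin{thm}\label{pbw}
For every simple $\g$ and all values of the parameters, the ordered monomials in $T_{p,q}(e_a)$ and $Z_{p,q}$ form a basis of $\DD_{\lambda,\gamma}(\g)$. For the filtration with $\deg X=0$ and $\deg K(X)=\deg Q(X)=1$ we have
$$\gr\DD_{\lambda,\gamma}(\g)\simeq U(\hg).$$
In particular $U(\g[u])$ and $U(\g[v])$ embed in $\DD_{\lambda,\gamma}(\g)$.
\end{thm}
\begin{proof}
The proof of Theorem \ref{main} shows that the monomials are linearly independent for a Zariski dense set of parameters. So the coefficients of any $R$-linear relation among them in $\DD_R(\g)$ vanish. By Corollary \ref{span} they form a homogeneous $R$-basis of $\DD_R(\g)$. The claims follow by specialization and Proposition \ref{pres}.
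\end{proof}

\begin{cor}\label{centerG}
Let $(\lambda,\gamma)\ne(0,0)$. If $\g=\sll_r$ and $4\gamma=\pm r\lambda$, the center of $\DD_{\lambda,\gamma}(\g)$ is the polynomial algebra on all the $Z_{p,q}$. In every other case it is $\C[Z]$.
\end{cor}
\begin{proof}
The datum chosen in the proof of Theorem \ref{main} has $t=0$ exactly when $\g=\sll_r$ and $4\gamma=\pm r\lambda$. Apply Proposition \ref{center}, \eqref{images} and Remark \ref{dual}.
\end{proof}

Two infinite families of central elements for these special parameters were found in \cite{GY}. We can now complete Kalinov's theorem.

\begin{thm}\label{typeA}
Let $r\ge2$, $t,k\in\C$ and $\gamma=-(2t+rk)/4$. The map $\psi:\DD_{k,\gamma}(\sll_r)\to\cD_{t,k}(r)$ is an isomorphism if and only if $t+rk\ne0$. If $t+rk=0$, then:

\textbf{a)} the elements $Z_{p,q}$ are central and generate the kernel of $\psi$;

\textbf{b)} the ordered monomials in the $\sT_{p,q}(e_a)$ form a basis of the image of $\psi$;

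\textbf{c)} the algebras $\DD_{k,\gamma}(\sll_r)$ and $\cD_{t,k}(r)$ are not isomorphic;

\textbf{d)} if $k\neq0$, then $\DD_{k,\gamma}(\sll_r)\simeq\cD_{0,k}(r)$.
\end{thm}
\begin{proof}
For $t+rk\neq0$ use Theorem \ref{main} and Corollary \ref{kalinov}. Now let $t+rk=0$, so that $\kappa=0$ and $4\gamma=rk$. By \eqref{images}, $\psi$ kills every monomial that contains some $Z_{p,q}$, and sends the other ordered monomials to distinct basis elements. The $Z_{p,q}$ are central by Corollary \ref{centerG} if $k\neq0$, and by Proposition \ref{pres} if $k=0$. This proves a) and b). Part d) follows from Remark \ref{dual} and Theorem \ref{main}.

For c), first let $k\neq0$. Then $t\ne0$, so the center of $\cD_{t,k}(r)$ is $\C[N]$, while the center of $\DD_{k,\gamma}(\sll_r)$ has infinite transcendence degree. If $t=k=0$, then Theorem \ref{basis} gives $\cD_{0,0}(r)=U(\mathfrak{gl}_r[x,y])$, which has infinitely many one-dimensional representations. The algebra $U(\hg)$ has only one, since $\hg$ is perfect.
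\end{proof}

\begin{rem}
One question in finite rank is left open. Let $B_n(\cA)\subset\cL_n$ consist of the elements killed by a power of $\delta$. Taking the $n$-th term of a sequence gives a map $\cD(\cA)\to B_n(\cA)$. For matrix data, Corollary \ref{nilsymb} and Lemma \ref{cher} show that $B_n(\cA)$ is the spherical subalgebra of $H_{t,k}(n,r)$, and the map is surjective. For Joseph data we expect $B_n(\cA)$ to quantize the Uhlenbeck space of $n$ instantons for the group with Lie algebra $\g$. We have not proved this, nor that the map is surjective for each fixed $n$. None of the results above depend on these statements.
\end{rem}

\end{document}
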